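\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\xp}{X_\perp}
\newcommand{\mper}{m_\perp}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ran}{\operatorname{Ran}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

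\title{Sharp counting of resonances near the Landau levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the resonances, near a Landau level, of the 3D Schr\"odinger operator with constant magnetic field and an electric potential $V$ decaying exponentially along the field. For every real $V$ we remove the logarithmic loss from the upper bound of Bony, Bruneau and Raikov. For every $V$ of definite sign, with no genericity or regularity assumption, we show that the resonance counting function equals the eigenvalue counting function of a Toeplitz operator, up to a bounded term and a factor $1+o(1)$ in the argument. For $V$ of variable sign we prove a Weyl law. It holds for all coupling constants at the lowest level, and outside a set of zero capacity at the higher levels. Finally, we construct a nonzero potential whose resonances do not accumulate at the lowest Landau level.
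\end{abstract}

\maketitle

\section{Introduction}

Fix $b>0$ and consider in $L^2(\R^3)=L^2(\R^2)\otimes L^2(\R)$ the magnetic Hamiltonian
$$
H_0=H_{0,\perp}\otimes I+I\otimes D_{x_3}^2,\qquad
H_{0,\perp}=\Big(D_{x_1}+\frac b2x_2\Big)^2+\Big(D_{x_2}-\frac b2x_1\Big)^2-b,
$$
where $D_x=-i\partial_x$. The eigenvalues of $H_{0,\perp}$ are the Landau levels $2bq$, $q\in\N=\{0,1,\dots\}$. The corresponding eigenprojections $p_q$ have infinite rank, so each level is an infinitely degenerate threshold of $H_0$.

We put $H=H_0+V$, where $V$ is real and measurable, and
\begin{equation}\label{decay}
V(\xp,x_3)=\cO\big(\langle \xp\rangle^{-\mper}e^{-N|x_3|}\big),\qquad \xp=(x_1,x_2),
\end{equation}
for some $\mper>0$ and $N>0$. Our results are expressed through the compact Toeplitz operators $p_qwp_q$ and $p_qWp_q$, where
$$
w(\xp)=\int_\R V(\xp,x_3)\,dx_3,\qquad W(\xp)=\int_\R |V(\xp,x_3)|\,dx_3 .
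$$
For a compact operator $A$, let $n_*(s;A)$ be the number of singular values larger than $s$. If $A=A^*$, let $n_\pm(s;A)$ be the number of eigenvalues of $\pm A$ larger than $s$.

The resonances of $H$ were introduced by Bony, Bruneau and Raikov in \cite{BBR1}. Near $2bq$ they are written as $2bq+k^2$. We denote by $\cN(r)$ the number of those with $r<|k|<\rho$, where $\rho$ is small and fixed. For $\mper>2$, Theorem 1 of \cite{BBR1} bounds the number of resonances in the annulus $r<|k|<2r$ by
$$
\cO\big(n_+(r;p_qWp_q)\,|\ln r|\big).
$$
Theorem 2 of the same paper produces infinitely many resonances when $V$ is small, rapidly decaying and of definite sign.

The strongest result known to us is \cite[Theorem 6.5]{BBR2}; see also the survey \cite{BBR3}. It concerns potentials of definite sign that satisfy an invertibility condition at the threshold. This condition holds for $gV$ when $g$ avoids a discrete set. Under it, the resonances approach a semi-axis, and
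\begin{equation}\label{weyl}
\cN(r)=n_+(2r;p_qWp_q)(1+o(1)),\qquad r\searrow0,
\end{equation}
if $W$ decays regularly. For general $W$, \eqref{weyl} is obtained along a sequence. Counterexamples in \cite{BBR2} show that the underlying abstract theorem is false without the invertibility condition. That theorem has also been applied to obstacles \cite{BS} and to Pauli operators with off-diagonal potentials \cite{Sa}.

Our aim is to remove the logarithm, the invertibility condition and the regularity assumption, and to find out how far the sign assumption is needed. The abstract counterexamples are avoided by using the sign information that the self-adjointness of $H$ provides at the threshold.

The plan is the following. In Section 2 we reduce the problem to an effective operator $T$ with $\Im T\le0$. In Section 3 we realize the resonances as the eigenvalues of one compact operator, and we deduce that
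$$
\cN(r)=\cO\big(n_+(r;p_qWp_q)+1\big)
$$
for every $V$ satisfying \eqref{decay} (Theorem \ref{thUB}). In Section 4 we prove that for every $V$ of definite sign there is a constant $m$ such that
$$
n_+\big(2r(1+o(1));p_qWp_q\big)-m\le \cN(r)\le n_+\big(2r(1-o(1));p_qWp_q\big)+m
$$
(Theorem \ref{thDef}, which also covers many potentials that change sign). Section 5 treats arbitrary signs. At the lowest level we obtain two-sided bounds for every $V$ (Theorem \ref{thZero}). At any level, for $\mper>2$, we obtain a criterion for accumulation (Theorem \ref{thLB}), and a Weyl law governed by $p_qwp_q$ for all coupling constants outside a set of zero capacity (Theorem \ref{thWeyl}). One might expect that the resonances of every $V\not\equiv0$ accumulate at every Landau level. In Section 6 we disprove this (Theorem \ref{thEx}).

Two questions are left open. We do not know whether the exceptional set in Theorem \ref{thWeyl} can be nonempty. Nor do we know whether an example as in Theorem \ref{thEx} exists with $q\ge1$ or with compact support.

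\section{Resonances and the effective operator}

From now on $q$ is fixed and \eqref{decay} is assumed. Put $\cH=L^2(\R^3)$, $\cP=p_qL^2(\R^2)$ and $U=|V|^{1/2}$. Let $J=1$ where $V\ge0$, and $J=-1$ elsewhere. We fix $p\ge2$ with $p\,\mper>4$, and write $\|\cdot\|_p$ for the norm of the Schatten class $S_p$. By \cite[Theorem 2.6]{Ra} and the min-max principle,
\begin{equation}\label{toep}
n_+(s;p_qWp_q)=\cO(s^{-\gamma}),\qquad \gamma:=2/\mper .
\end{equation}

We recall some facts from \cite{GS}. Let $E$ be a holomorphic family of Fredholm operators on a connected open set, invertible at some point. The points $\zeta_0$ where $E$ is not invertible are isolated, and are called its characteristic values. Near such a point, $E$ has the Smith form
$$
E(\zeta)=E_1(\zeta)\big(\operatorname{diag}((\zeta-\zeta_0)^{\kappa_1},\dots,(\zeta-\zeta_0)^{\kappa_l})\oplus I\big)E_2(\zeta),
$$
with $E_1,E_2$ holomorphic and invertible. The multiplicity of $\zeta_0$ is $\sum\kappa_i$. It is the order of vanishing of $\det E$ when this determinant is defined. We call two families \emph{equivalent} if they have the same characteristic values, with the same multiplicities, in a punctured neighborhood of $0$. If a diagonal block of $E$ is invertible for small $\zeta\ne0$, then eliminating it, that is, passing to the Schur complement, gives an equivalent family.

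We often use two elementary facts. First, if $\Im A$ is semidefinite and $\langle Ax,x\rangle$ is real, then $Ax=A^*x$; in particular $\ker A=\ker A^*$. Second, if $A_n$ is bounded and tends to $0$ strongly, then $\|A_nK\|_p\to0$ for every $K\in S_p$.

It is convenient to write $k=i\zeta$. For $\Re\zeta>0>\Im\zeta$ the energy $z=2bq-\zeta^2$ lies in the upper half-plane, and the operator
$$
F(\zeta)=J+U(H_0-z)^{-1}U
$$
is invertible. The resonances near $2bq$ are the characteristic values of the continuation of $F$, with the same multiplicities; see \cite[Proposition 3]{BBR1} and \cite[Section 6]{BBR2}. We take this as their definition.

Define operators from $\cH$ to $\cP$ by
$$
C(\zeta)f=\frac{p_q}{\sqrt2}\int_\R\cosh(\zeta x_3)\,Uf\,dx_3,\qquad
Df=\frac{p_q}{\sqrt2}\int_\R x_3\,Uf\,dx_3,\qquad C=C(0).
$$
Then $C(\zeta)=C+\cO(\zeta^2)$, $CC^*=\frac12p_qWp_q$ and $CJC^*=\frac12p_qwp_q$.

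\begin{lem}\label{lemF}
For small $\zeta\neq0$ we have $F(\zeta)=G(\zeta)+\zeta^{-1}C(\bar\zeta)^*C(\zeta)$. Here $C(\zeta)$ and $G(\zeta)-J$ are holomorphic near $0$ with values in $S_p$, and
$$
G(\zeta)=G_0-\zeta D^*D+\cO(\zeta^2),\qquad \Im G_0\ge0 .
$$
If $q=0$, then $G(\bar\zeta)^*=G(\zeta)$.
\end{lem}

\begin{proof}
The resolvent is the sum over $j$ of $p_j$ tensored with the operator of kernel $e^{-\zeta_j|x_3-x_3'|}/(2\zeta_j)$, where $\zeta_j^2=2b(j-q)+\zeta^2$ and $\Re\zeta_j>0$. By interpolation between the Hilbert--Schmidt and the bounded case, $\langle\xp\rangle^{-\mper/2}p_j$ and $U(H_0+1)^{-1}$ belong to $S_p$. The second inclusion controls the sum over $j>q$. The first, together with the weight $e^{-N|x_3|/2}$, controls each term with $j\le q$.

The levels $j\ne q$ thus contribute an even holomorphic function of $\zeta$. At $\zeta=0$, the levels $j>q$ give a self-adjoint operator. For $j<q$, the imaginary part has the longitudinal kernel $\cos(\kappa(x_3-x_3'))/(2\kappa)$ with $\kappa=\sqrt{2b(q-j)}$, and this kernel is nonnegative definite. For $j=q$ we use
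$$
\frac{e^{-\zeta|x-x'|}}{2\zeta}=\frac{\cosh\zeta x\,\cosh\zeta x'}{2\zeta}-\frac{\sinh\zeta x\,\sinh\zeta x'}{2\zeta}-\frac{\sinh\zeta|x-x'|}{2\zeta}.
$$
The second term is $-\zeta xx'/2+\cO(\zeta^3)$. The third is even in $\zeta$, and is real and symmetric for real $\zeta$.
\end{proof}

\begin{prop}\label{propT}
There are a finite-dimensional space $\cV$ and an operator
\begin{equation}\label{formT}
T=\Sigma(\widetilde J+K_0)\Sigma^*\quad\text{on }\cV\oplus\cP,\qquad \Sigma=I_\cV\oplus C,\quad \widetilde J=0\oplus J,
\end{equation}
with $K_0\in S_p$ and $\Im K_0\le0$, such that $F$ is equivalent to a family
\begin{equation}\label{formE}
E(\zeta)=T+\zeta\big(I+K(\zeta)\big)\quad\text{on }\cG:=(\ker T)^\perp ,
\end{equation}
where $K$ is holomorphic near $0$ with values in $S_p$. Moreover:

{\rm (i)} if $G_0$ is invertible, then $\cV=\{0\}$ and $T=CG_0^{-1}C^*$;

{\rm (ii)} if $\mper>2$, then $T\in S_1$ and $K$ is holomorphic with values in $S_1$;

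{\rm (iii)} if $q=0$, then $K_0=K_0^*$ and $E(\bar\zeta)^*=E(\zeta)$.
\end{prop}

\begin{proof}
The operator $-F$ is a Schur complement of the family on $\cH\oplus\cP$
$$
\cE(\zeta)=\begin{pmatrix}-G(\zeta)&C(\bar\zeta)^*\\ C(\zeta)&\zeta\end{pmatrix}=\cE_0+\zeta\cE_1+\cO(\zeta^2),\qquad \cE_1=D^*D\oplus I .
$$
Since $G_0-J$ is compact and $\Im G_0\geq0$, the space $\ker G_0=\ker G_0^*$ is finite-dimensional, and $G_0$ is invertible on $\cH'=(\ker G_0)^\perp$. We write $G_0^{-1}$ for this inverse, extended by $0$. Put
$$
\mathcal K=\ker G_0\cap\ker C\cap\ker D,\qquad \cV=\ker G_0\ominus\mathcal K .
$$
We eliminate three blocks in turn.

\emph{Step 1: the block $\mathcal K$.} This space is annihilated by $\cE_0$, $\cE_0^*$ and $\cE_1$. So its row and its column in $\cE(\zeta)$ are $\cO(\zeta^2)$. Write its diagonal block as $\zeta^2M+\cO(\zeta^3)$. For $0\ne f\in\mathcal K$ we have
$$
\langle F(\zeta)f,f\rangle=-\zeta^2\langle Mf,f\rangle+\cO(\zeta^3).
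$$
Also $Uf\neq0$, since otherwise $G_0f=Jf\ne0$. For $\zeta=te^{-i\pi/4}$ we have $z=2bq+it^2$, and hence, with some $c>0$,
$$
\Im\langle F(\zeta)f,f\rangle=t^2\|(H_0-z)^{-1}Uf\|^2\ge c\,t^2\|(H_0+1)^{-1}Uf\|^2 .
$$
Thus $\langle Mf,f\rangle\ne0$, and $M$ is invertible. Eliminating $\mathcal K$ changes the rest of $\cE$ only by a holomorphic finite-rank term which is $\cO(\zeta^2)$.

\emph{Step 2: the block $\cH'$.} It is invertible for $\zeta$ near $0$. Its elimination leaves a family $T+\zeta(I+K'(\zeta))$ on $\cV\oplus\cP$, with $K'$ holomorphic in $S_p$ and
$$
T=\Sigma\begin{pmatrix}0&\pi\\ \pi^*&G_0^{-1}\end{pmatrix}\Sigma^* .
$$
Here $\pi:\cH\to\cV$ is the orthogonal projection. Since $G_0^{-1}-J\in S_p$ and $\Im G_0^{-1}\le0$, this is of the form \eqref{formT}. Differentiating the Schur complement gives $I+K'(0)=\Gamma_*^*\cE_1\Gamma$, where
$$
\Gamma(f,\phi)=(f+G_0^{-1}C^*\phi,\phi),\qquad \Gamma_*(f,\phi)=(f+(G_0^{-1})^*C^*\phi,\phi).
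$$

\emph{Step 3: the block $\ker T=\ker T^*$.} Let $y=(f,\phi)\in\ker T$. Then $\Im\langle G_0^{-1}C^*\phi,C^*\phi\rangle=\Im\langle Ty,y\rangle=0$, so $\Gamma y=\Gamma_*y$. Therefore
$$
\langle(I+K'(0))y,y\rangle=\|D(f+G_0^{-1}C^*\phi)\|^2+\|\phi\|^2 .
$$
If this vanishes, then $\phi=0$ and $Df=0$, and $Ty=0$ gives $Cf=0$. So $f\in\mathcal K\cap\cV=\{0\}$. By the Fredholm alternative, the compression of $I+K'(\zeta)$ to $\ker T$ is invertible near $0$. The off-diagonal blocks are $\zeta$ times blocks of $K'(\zeta)$, so eliminating $\ker T$ gives \eqref{formE}.

Assertion (i) is clear. If $\mper>2$ we may take $p=2$. Then $T$ and $K'$ are sums of finite-rank terms and of terms with two Hilbert--Schmidt factors, which gives (ii). Each elimination preserves the symmetry $\cE(\bar\zeta)^*=\cE(\zeta)$, which gives (iii).
\end{proof}

On $\cG$ the operator $T$ is injective and has dense range. If $\rank T<\infty$, then $E(0)$ is invertible, and the resonances do not accumulate at $2bq$.

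\section{Upper bound near the Landau levels}

Fix $\rho>0$ so small that $K$ is holomorphic near $\{|\zeta|\le\rho\}$ and the equivalence of Proposition \ref{propT} holds for $0<|\zeta|\le\rho$. We also require that there be no resonance on $|\zeta|=\rho$. Let $k_j=i\zeta_j$ be the resonances in $0<|k|<\rho$, repeated according to multiplicity and ordered by non-increasing modulus. Thus $\cN(r)=\#\{j;\ |k_j|>r\}$.

We first linearize $E$. The construction is a Hilbert space variant of the classical linearization of holomorphic operator functions; compare \cite{GKL}. What matters here is that it is almost isometric. In the next two statements, $p$ may be any exponent in $[1,\infty)$ for which $T$ and $K$ take values in $S_p$.

\begin{prop}\label{propZ}
There are a Hilbert space $\cX$, an operator $Z\in S_p(\cX)$, a Fredholm operator $X:\cX\to\cG$ and an operator $L\in S_p(\cX,\cG)$ such that
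\begin{equation}\label{rel}
X^*X+\rho^{-2}Z^*Z=I,\qquad TX+(X+L)Z=0,
\end{equation}
and such that the nonzero eigenvalues of $Z$, counted with algebraic multiplicity, are the $\zeta_j$.
\end{prop}

\begin{proof}
By scaling we may assume $\rho=1$. Split the $\cG$-valued $L^2$ functions on the circle $|\omega|=1$ as $\mathbb H_+\oplus\mathbb H_-$, where $\mathbb H_-$ consists of the series $x=\sum_{n\ge0}x_n\omega^{-n-1}$. Let $P_\pm$ be the corresponding projections, and put
$$
\cX=\{x\in\mathbb H_-;\ Ex\in\mathbb H_+\},\qquad Xx=x_0,\qquad Zx=\omega x-x_0=P_-(\omega x).
$$
The space $\cX$ is closed and invariant under $Z$, and $\|x\|^2=\|Xx\|^2+\|Zx\|^2$. Write $K(\omega)=\sum_{n\geq0} K^{(n)}\omega^n$. We have $x_n=XZ^nx$, and the coefficient of $\omega^{-1}$ in $Ex$ vanishes. This is the second relation in \eqref{rel}, with $L=\sum_nK^{(n)}XZ^n$. The series converges in $S_p$.

The function $\Phi(\omega)=\omega E(\omega)^{-1}-I$ is holomorphic near the circle with values in $S_p$, and $Zx=P_-(\Phi Ex)$. For $A\in S_p$, the operator $P_-\omega^{-n}A$ on $\mathbb H_+$ has $S_p$ norm $n^{1/p}\|A\|_p$. The Fourier coefficients of $\Phi$ decay exponentially in $S_p$, so $Z\in S_p$.

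Consequently $X^*X-I$ is compact, and $X$ has finite-dimensional kernel and closed range. For $a\in\cG$, the function $x=P_-(E^{-1}a)$ lies in $\cX$, and
$$
Xx=\frac1{2\pi i}\oint E(\omega)^{-1}a\,d\omega .
$$
The right-hand side is the identity plus a compact operator, applied to $a$. So $X$ is Fredholm.

Finally, $(Z-\omega_0)^mx=P_-((\omega-\omega_0)^mx)$. This vanishes for a nonzero $x\in\mathbb H_-$ exactly when $|\omega_0|<1$ and $x=\sum_{l=1}^ma_l(\omega-\omega_0)^{-l}$. Such an $x$ lies in $\cX$ if and only if $Ex$ has no pole at $\omega_0$. For $\omega_0\neq0$, the Smith form shows that these principal parts form a space of dimension $\sum\kappa_i$.
\end{proof}

Put $Y(\zeta)=\zeta(\zeta-Z)^{-1}$ and $Y_T(\zeta)=\zeta(\zeta+T)^{-1}$. The nonzero eigenvalues of the compact operator $I-Y(\zeta)$ are the numbers $\zeta_j/(\zeta_j-\zeta)$.

\begin{lem}\label{lemY}
Let $\zeta\to0$ in a set on which $Y_T(\zeta)$ exists and is uniformly bounded. Then $\zeta-Z$ is eventually invertible, and
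$$
\|Y(\zeta)-X^*Y_T(\zeta)X\|_p\longrightarrow0 .
$$
\end{lem}

\begin{proof}
We have $Y_TT=\zeta(I-Y_T)\to0$, and $T$ has dense range. So $Y_T\to0$ strongly, and hence $\Delta:=\zeta\rho^{-2}Z^*-X^*Y_TL$ tends to $0$ in $S_p$. By \eqref{rel}, $(\zeta+T)X=X(\zeta-Z)-LZ$. Multiplying by $X^*Y_T$ and using the first relation in \eqref{rel}, we get $\zeta=X^*Y_TX(\zeta-Z)+\Delta Z$. Equivalently,
$$
\zeta(I-\Delta)=(X^*Y_TX-\Delta)(\zeta-Z).
$$
Thus $\zeta-Z$ is injective, hence invertible, and $Y=(I-\Delta)^{-1}(X^*Y_TX-\Delta)$.
\end{proof}

Since $\Im T\le0$, we have $\|Y_T(\zeta)\|\le|\zeta|/|\Im\zeta|$ for $\Im\zeta<0$. So the lemma applies in every sector $\Im\zeta\le-\delta|\zeta|$ with $\delta>0$.

\begin{thm}\label{thUB} {\bf Upper bound.}
Let $V$ satisfy \eqref{decay}. For every $\theta\in(0,2)$,
$$
\cN(r)=\cO\big(n_+(\theta r;p_qWp_q)+1\big),\qquad r\searrow0 .
$$
In particular, $\cN(r)=\cO(r^{-2/\mper})$. Moreover, for every $\delta>0$ only finitely many resonances satisfy $\Re k_j\ge\delta|k_j|$.
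\end{thm}

\begin{proof}
The last assertion follows from Lemma \ref{lemY}, because $\Re k=-\Im\zeta$.

Let $\eps>0$. The operator $(X+L)^*(X+L)-I$ is compact, so $\|(X+L)y\|\ge(1-\eps)\|y\|$ on a subspace of finite codimension. By \eqref{rel},
$$
n_*(s;Z)\le n_*((1-\eps)s;T)+\cO_\eps(1).
$$
Next, $\widetilde J+K_0$ is the sum of a finite-rank operator and an operator $A$ with $\|A\|\le1+\eps$, and $n_*(s;\Sigma A\Sigma^*)\le2n_+(s;\|A\|\Sigma\Sigma^*)$. Fix $\theta<\theta_1<\theta_2<2$. Taking $\eps$ small, we obtain
$$
n:=n_*(\theta_1r/2;Z)\le2n_+(\theta r;p_qWp_q)+\cO(1).
$$

Choose $M$ so large that $\eta:=\theta_2(M+1)/(2M)<1$, and let $\zeta=-iMr$. By Lemma \ref{lemY}, $\|Y(\zeta)\|\le1+o(1)$. So for small $r$ the operator $I-Y=-\zeta^{-1}ZY$ has norm at most $3$, and all but $n$ of its singular values are at most $\theta_2/(2M)$. On the other hand, it has at least $\cN(r)$ eigenvalues of modulus at least $1/(M+1)$. If $\cN(r)>n$, Weyl's inequality between products of eigenvalues and of singular values gives
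$$
1\le(3M+3)^n\,\eta^{\,\cN(r)-n}.
$$
Hence $\cN(r)=\cO(n)$.
\end{proof}

\section{Perturbations of definite sign}

In this section we assume that there are $\sigma\in\{1,-1\}$, $c>0$ and a subspace $\mathcal L\subset\cP$ of finite codimension such that
\begin{equation}\label{def}
\sigma\langle w\phi,\phi\rangle\ge c\,\langle W\phi,\phi\rangle,\qquad \phi\in\mathcal L .
\end{equation}
This holds whenever $\sigma V\ge0$, since then $\sigma w=W$. It also holds for $V=v_1(\xp)v_2(x_3)$ with $v_1\ge0$ and $\int v_2\neq0$. Nonzero elements of $\cP$ are real analytic, so $p_qWp_q$ is injective when $V$ is not zero almost everywhere. In that case \eqref{def} implies that $\sigma p_qwp_q$ has infinitely many positive eigenvalues.

Our tool is Matsaev's theorem \cite[Section III.6]{GK}: for $1<p<\infty$, the map sending a matrix to its strictly upper triangular part is bounded in $S_p$, uniformly in the dimension. Its use to control eigenvalues under non-self-adjoint perturbations is known; see \cite{Ha} and the work of Gil' quoted there. We need the following form.

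\begin{lem}\label{lemM}
Let $1<p<\infty$. There is a constant $c_p$ with the following property. Let $A$ be compact and self-adjoint, let $R\in S_p$, and let $s>c_p\|R\|_p$. Then the number $\nu$ of eigenvalues of $A+R$ with real part larger than $s$ satisfies
$$
n_+(s+c_p\|R\|_p;A)\le\nu\le n_+(s-c_p\|R\|_p;A).
$$
\end{lem}

\begin{proof}
In finite dimension, choose an orthonormal basis in which $A+R=\Lambda+Q$, with $\Lambda$ diagonal and $Q$ strictly upper triangular. Then $Q$ is the strictly upper triangular part of $2i\Im R$. Hence $\Re\Lambda-A=\Re R-\Re Q$ has norm at most $c_p\|R\|_p$, and the min-max principle gives the claim.

In general, compress $A$ and $R$ to an increasing sequence of finite-dimensional subspaces with dense union. The compressions converge in norm, so their eigenvalues away from $0$ converge, and the inequalities pass to the limit.
\end{proof}

\begin{thm}\label{thDef} {\bf Localization and sharp asymptotics.}
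Let $V$ satisfy \eqref{decay} and \eqref{def}; for instance, let $\sigma V\geq0$. Then:

{\rm (i)} for every $\delta>0$, all but finitely many resonances satisfy $|\arg(i\sigma k_j)|<\delta$;

{\rm (ii)} there are $m\in\N$ and a function $\eps(r)\to0$ such that, for small $r>0$,
$$
n_+\big(2r(1+\eps(r));\sigma p_qwp_q\big)-m\le\cN(r)\le n_+\big(2r(1-\eps(r));\sigma p_qwp_q\big)+m .
$$
\end{thm}

\begin{proof}
\emph{Step 1: factorization of $T$.} We claim that, on $\cG$,
\begin{equation}\label{fact}
\sigma T=B^{1/2}(I+K_1)^{-1}B^{1/2},\qquad K_1\in S_p,
\end{equation}
where $B\geq0$ is compact, injective on $\cG$, and differs from $0\oplus\frac\sigma2p_qwp_q$ by an operator of finite rank.

Let $J_1$ be the compression of $\sigma\widetilde J$ to $\mathcal M=\overline{\Ran\Sigma^*}$. By \eqref{def}, $J_1\ge c$ on the closure of $\Sigma^*(0\oplus\mathcal L)$, which has finite codimension in $\mathcal M$. So $J_2=\max(J_1,c/2)$ differs from $J_1$ by an operator of finite rank. The compression of $\sigma(\widetilde J+K_0)$ to $\mathcal M$ can then be written as $J_2^{1/2}(I+K_2)J_2^{1/2}$, with $K_2\in S_p$ and $\Im K_2$ semidefinite. The kernel of $I+K_2$ is finite-dimensional and reducing, and $I+K_2$ is invertible on its orthogonal complement $\mathcal M'$.

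Let $Q$ be the orthogonal projection onto $\mathcal M'$, and put $A=QJ_2^{1/2}\Sigma^*$. Then $\sigma T=A^*(I+K_2)A$, and $A$ has dense range in $\mathcal M'$. Hence $\ker T=\ker A$. In the polar decomposition $A=\Theta B^{1/2}$, with $B=A^*A$, the map $\Theta:\cG\to\mathcal M'$ is unitary. This proves the claim.

Replacing $(\zeta,T,Z)$ by $(\sigma\zeta,\sigma T,\sigma Z)$ preserves \eqref{rel}, and the sign of $\Im T$ will not be used again in this proof. So we may assume $\sigma=1$.

\emph{Step 2: comparison of resolvents.} Let $\zeta\to0$ with $|\arg\zeta|\le\pi-\delta$. Put $Y_B=\zeta(\zeta+B)^{-1}$ and $\Lambda=(|\zeta|+B)^{-1/2}$. We have
$$
\Lambda(\zeta+B+\zeta K_1)\Lambda=(\zeta+B)\Lambda^2+\zeta\Lambda K_1\Lambda .
$$
The first term on the right has a uniformly bounded inverse. The second tends to $0$ in $S_p$, because $B$ is injective and therefore $|\zeta|^{1/2}\Lambda\to0$ strongly. By \eqref{fact}, $\zeta+T$ is then invertible, with
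$$
Y_T=I-B^{1/2}(\zeta+B+\zeta K_1)^{-1}B^{1/2}.
$$
The same formula with $K_1=0$ gives $Y_B$. Since $\|B^{1/2}\Lambda\|\le1$, we get $\|Y_T-Y_B\|_p\to0$. In particular $Y_T$ is bounded in the sector, and Lemma \ref{lemY} proves (i).

\emph{Step 3: counting.} Let $X_0$ be the partial isometry in the polar decomposition of $X$. By \eqref{rel}, $X-X_0\in S_p$. Moreover $Y_B(r)$ is self-adjoint and tends to $0$ strongly as $r\searrow0$. So Step 2 and Lemma \ref{lemY} give
$$
\|I-Y(r)-A_r\|_p\longrightarrow0,\qquad A_r:=I-X_0^*Y_B(r)X_0 .
$$
The self-adjoint operator $A_r$ is the identity on $\ker X$. On $(\ker X)^\perp$ it is unitarily equivalent to the compression of $B(r+B)^{-1}$ to $\Ran X$. Hence, for $0<s<1$,
$$
\Big|n_+(s;A_r)-n_+\Big(\frac{rs}{1-s};B\Big)\Big|\le\dim\ker X+\dim\ker X^* .
$$
Finally, $\Re\big(\zeta_j/(\zeta_j-r)\big)>\frac12$ if and only if $|\zeta_j|>r$. So $\cN(r)$ is the number of eigenvalues of $I-Y(r)$ with real part larger than $\frac12$. Lemma \ref{lemM} with $s=\frac12$, together with Step 1, gives (ii).
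\end{proof}

\begin{cor}\label{corDef}
Let $V\not\equiv0$ satisfy \eqref{decay} and have a definite sign. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $p_qWp_q$. Then there are infinitely many resonances $k_j$, and for some $m\in\N$
$$
(1-o(1))\,\lambda_{j+m}\le2|k_j|\le(1+o(1))\,\lambda_{j-m},\qquad j\to\infty .
$$
Moreover:

{\rm (i)} relation \eqref{weyl} holds whenever $n_+(s;p_qWp_q)$ varies regularly as $s\searrow0$;

{\rm (ii)} if $W$ vanishes outside a compact set $\Omega$ with Lipschitz boundary and is bounded below by a positive constant on $\Omega$, then
$$
\lim_{j\to\infty}\big(j!\,|k_j|\big)^{1/j}=\frac b2\operatorname{Cap}(\Omega)^2,
$$
where $\operatorname{Cap}$ denotes the logarithmic capacity;

{\rm (iii)} if $V\ge0$, the eigenvalues of $H$ do not accumulate at $2bq$.
\end{cor}

\begin{proof}
The two-sided estimate and (i) follow directly from Theorem \ref{thDef}(ii). Under the assumptions of (ii), Filonov and Pushnitski \cite{FP} proved that $(j!\lambda_j)^{1/j}\to\frac b2\operatorname{Cap}(\Omega)^2$. This limit is not affected by a bounded shift of the index. An eigenvalue of $H$ near $2bq$, other than $2bq$ itself, is a resonance with $k>0$ or $-ik>0$; see \cite[Section 4]{BBR1}. So (iii) follows from Theorem \ref{thDef}(i).
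\end{proof}

\begin{rem}
Part (i) covers the symbols of power-like decay, exponential decay and compact support treated in \cite{Ra,RW}. For these symbols, \eqref{weyl} was proved in \cite{BBR2} for generic $V$, and so was (iii). Part (i) also shows that the order in Theorem \ref{thUB} is optimal.
\end{rem}

\section{Perturbations of variable sign}

We begin with the lowest level, where $E$ is a self-adjoint family. Let $\cN_\pm(r)$ be the number of resonances with $\mp\Im k_j>r$. Up to a constant, $\cN_-(r)$ counts the eigenvalues of $H$ below $-r^2$, whose asymptotics have long been studied; see \cite{So,Ra,RW}. The point of the next theorem is that it accounts for all the resonances near $0$.

\begin{thm}\label{thZero} {\bf The lowest Landau level.}
Let $q=0$ and let $V$ satisfy \eqref{decay}. All but finitely many $k_j$ are purely imaginary. For every $\eps>0$, as $r\searrow0$,
$$
n_\pm\big(2r;p_0(w\mp\eps W)p_0\big)-\cO_\eps(1)\le\cN_\pm(r)\le n_\pm\big(2r;p_0(w\pm\eps W)p_0\big)+\cO_\eps(1).
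$$
\end{thm}

\begin{proof}
Suppose $E(\zeta_j)x_j=0$ with $\|x_j\|=1$ and $j\to\infty$. Then $Tx_j\to0$. Since $T=T^*$ has dense range, $x_j\to0$ weakly, and so $K(0)x_j\to0$. The Taylor coefficients of $E$ are self-adjoint. Therefore
$$
0=\Im\langle E(\zeta_j)x_j,x_j\rangle=(1+o(1))\Im\zeta_j,\qquad \langle E'(\zeta_j)x_j,x_j\rangle=1+o(1).
$$
Thus, for large $j$, the number $\zeta_j$ is real and $E'(\zeta_j)$ is positive definite on $\ker E(\zeta_j)$.

The Schur complement of $E(\zeta)$ on this kernel is $(\zeta-\zeta_j)M+\cO((\zeta-\zeta_j)^2)$ with $M>0$. So the multiplicity of $\zeta_j$ is $\dim\ker E(\zeta_j)$. When $\zeta_j>0$, the number of negative eigenvalues of $E(\zeta)$ drops by this amount as $\zeta$ increases through $\zeta_j$. The same argument applies to $-E(-\zeta)$. Hence
$$
\cN_\pm(r)=n_\pm\big(r;T\mp rK(\mp r)\big)+\cO(1).
$$

Let $\delta>0$. For small $r$, the operators $K(\mp r)$ have norm at most $\delta$ modulo a fixed self-adjoint operator of finite rank. By \eqref{formT}, $T$ lies between $\frac12p_0(w-\delta W)p_0$ and $\frac12p_0(w+\delta W)p_0$, again modulo operators of finite rank. Since $|w|\le W$, the min-max principle gives the result when $\delta$ is small compared with $\eps$.
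\end{proof}

In the rest of this section $q$ is arbitrary and $\mper>2$, so that $\gamma<1$. We put $T_0=CJC^*=\frac12p_qwp_q$. By \eqref{toep}, \eqref{formT} and the compactness of $K_0$,
\begin{equation}\label{TT0}
n_*(s;T-0\oplus T_0)=o(s^{-\gamma}),\qquad s\searrow0 .
\end{equation}
By Proposition \ref{propT}(ii), we may use Proposition \ref{propZ} and Lemma \ref{lemY} with $p=1$. Then $I-X^*X$ is trace class, and so is $I-XX^*$, because $X$ is Fredholm. As $\zeta\to0$ along a ray in the lower half-plane, Lidskii's theorem gives
\begin{equation}\label{trace}
\sum_j\frac{\zeta_j}{\zeta_j-\zeta}=\tr\big(I-Y(\zeta)\big)=\tr\big(I-Y_T(\zeta)\big)+\cO(1).
\end{equation}

\begin{thm}\label{thLB} {\bf Lower bound.}
Let $V$ satisfy \eqref{decay} with $\mper>2$. Then
\begin{equation}\label{lower}
\frac1r\int_0^r\cN(t)\,dt\ge\frac1{24}\,n_*(r;T)-\cO(1),\qquad r\searrow0 .
\end{equation}
The resonances accumulate at $2bq$ if and only if $\rank T=\infty$. If $\liminf_{s\searrow0}s^\gamma n_*(s;p_qwp_q)>0$, then $\cN(r)\asymp r^{-\gamma}$.
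\end{thm}

\begin{proof}
Take $\zeta=-ir$. Since $\Im T\le0$, we have $(\zeta+T)(\zeta+T)^*\ge r^2+TT^*$. Hence
$$
2\Re(I-Y_T)\ge I-Y_T^*Y_T\ge TT^*(r^2+TT^*)^{-1}.
$$
So the right-hand side of \eqref{trace} has real part at least $\frac14n_*(r;T)-\cO(1)$. Each term on the left has modulus at most $\|I-Y\|\le3$, and at most $2|\zeta_j|/r$ if $|\zeta_j|\le r/2$. Its modulus is therefore at most $6\min(1,|\zeta_j|/r)$. Since $\sum_j\min(1,|\zeta_j|/r)=r^{-1}\int_0^r\cN(t)\,dt$, this proves \eqref{lower}.

If $\cN$ is bounded, \eqref{lower} shows that $\rank T<\infty$. The converse was noted at the end of Section 2.

Under the last assumption, \eqref{TT0} gives $n_*(r;T)\ge cr^{-\gamma}$ with some $c>0$. By Theorem \ref{thUB}, for $0<\delta<1$ the left-hand side of \eqref{lower} is at most $\cO(\delta^{1-\gamma})r^{-\gamma}+\cN(\delta r)$. It remains to choose $\delta$ small.
\end{proof}

The next proof uses subharmonicity in the coupling constant. This idea was introduced in resonance theory by Christiansen \cite{Ch}; see also \cite{DV}.

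\begin{thm}\label{thWeyl} {\bf Weyl law.}
Let $V$ satisfy \eqref{decay} with $\mper>2$, and put $\gamma_1=2/(\mper+1)<\gamma$. There is a set $\mathfrak E\subset\R$ of logarithmic capacity zero with the following property. For every real $g\notin\mathfrak E\cup\{0\}$ and every $\chi\in C_0^\infty(\C\setminus\{0\})$, the resonances $k_j(g)$ of $H_0+gV$ satisfy
$$
\sum_j\chi\Big(\frac{k_j(g)}r\Big)=\tr\chi\Big(-\frac{ig}{2r}\,p_qwp_q\Big)+\cO\big(r^{-\gamma_1}|\ln r|^2\big),\qquad r\searrow0 .
$$
\end{thm}

\begin{proof}
By Lemma \ref{lemF}, $JF(\zeta)=I+\zeta^{-1}JC^*C+A(\zeta)$, with $A$ holomorphic near $0$ in $S_2$. Fix $R>0$. For complex $|g|\le2R$ and small $\eta\neq0$, put $A=A(g\eta)$ and
$$
d(\eta,g)=\frac{\det\big(e^{-gA}(I+\eta^{-1}JC^*C+gA)\big)}{\det(I+\eta^{-1}T_0)} .
$$
For real $g\ne0$, the zeros of the numerator are the points $\eta=k_j(g)/(ig)$. The zeros of the denominator are the nonzero eigenvalues of $-T_0$.

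Let $\Im\eta\ne0$. Then $d$ is holomorphic in $g$, and $d(\eta,0)=1$. Since $(I+\eta^{-1}JC^*C)^{-1}=I-JC^*(\eta+T_0)^{-1}C$, we have
$$
d(\eta,g)=\det\Big(e^{-gA}(I+gA)-ge^{-gA}AJC^*(\eta+T_0)^{-1}C\Big).
$$
The first term is the identity plus an operator that is bounded in $S_1$. The $j$th singular values of $A$ and $C$ are $\cO(j^{-1/2})$ and $\cO(j^{-\mper/4})$ respectively, the latter by \eqref{toep}. So the $j$th singular value of the second term is $\cO(j^{-1/\gamma_1}/|\Im\eta|)$. Weyl's inequality gives
$$
\ln|d(\eta,g)|\le M(\eta):=c_R|\Im\eta|^{-\gamma_1},\qquad |g|\le2R .
$$

Let $\nu$ be a probability measure on $[-R,R]$ whose logarithmic potential is bounded above. Every nonnegative superharmonic function $u$ on the disc $|g|<2R$ satisfies $\int u\,d\nu\le c_\nu u(0)$. Indeed, by the Riesz decomposition it suffices to check this for positive harmonic functions and for Green functions. Harnack's inequality handles the former, and also the Green functions with pole in $|g|>3R/2$. The bound on the potential of $\nu$ handles the remaining poles.

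Taking $u=M(\eta)-\ln|d(\eta,\cdot)|$, we obtain $\int\big|\ln|d(\eta,g)|\big|\,d\nu(g)\le(1+c_\nu)M(\eta)$. For large $l$, set
$$
I_l(g)=4^l\int_{2^{-l-1}<|\eta|<2^{-l}}\big|\ln|d(\eta,g)|\big|\,d^2\eta .
$$
Since $\gamma_1<1$, we get $\int I_l\,d\nu=\cO(2^{l\gamma_1})$. Hence the Borel set of those $g\in[-R,R]$ for which $\sum_ll^{-2}2^{-l\gamma_1}I_l(g)=\infty$ is $\nu$-null for every such $\nu$. By Frostman's theorem it has capacity zero. Let $\mathfrak E$ be the union of these sets over $R=1,2,\dots$

For $g\notin\mathfrak E$ we have $I_l(g)=\cO(l^22^{l\gamma_1})$. The difference between the two main terms in the theorem equals
$$
\frac1{2\pi}\int\Delta_\eta\big(\chi(ig\eta/r)\big)\,\ln|d(\eta,g)|\,d^2\eta .
$$
It is bounded by a constant times the sum of a fixed number of the $I_l(g)$, with $2^{-l}\asymp r$.
\end{proof}

\begin{cor}\label{corWeyl}
Assume \eqref{decay} with $\mper>2$, and assume that $n_\pm(s;p_qwp_q)=(c_\pm+o(1))s^{-\gamma}$ as $s\searrow0$. Let $g>0$ and $0<\delta<\pi/2$. Suppose that $g\notin\mathfrak E$, or that $q=0$, or that $c_+c_-=0$. Then
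$$
\#\{j;\ |k_j(g)|>r,\ |\arg(\pm ik_j(g))|<\delta\}=(c_\pm+o(1))(2r/g)^{-\gamma},
$$
and the number of the other resonances with $|k_j(g)|>r$ is $o(r^{-\gamma})$.
\end{cor}

\begin{proof}
After replacing $V$ by $gV$, we take $g=1$. Put $\mu_r=r^\gamma\sum_j\delta_{\zeta_j/r}$. Let $\mu_0$ be the limit of the analogous measures formed with the eigenvalues of $-T_0$. By Theorem \ref{thUB}, $\mu_r(\{|a|>t\})=\cO(t^{-\gamma})$ uniformly in $r$. So it suffices to show that $\mu_r\to\mu_0$ vaguely on $\C\setminus\{0\}$. In the first case this follows from Theorem \ref{thWeyl}. In the second it follows from Theorem \ref{thZero} and \eqref{toep}.

Suppose now that $c_-=0$; the case $c_+=0$ is symmetric. Let $\mu$ be a limit point of $\mu_r$. By Theorem \ref{thUB}, it is carried by $\{\Im a\ge0\}$. Fix $\eta$ with $\Im\eta<0$. By the resolvent identity, the $j$th singular value of $Y_T(r\eta)-Y_{T_0}(r\eta)$, on $\cV\oplus\cP$, is $\cO(\min(1,s_j/r))$, where $s_j$ are the singular values of $T-0\oplus T_0$. By \eqref{TT0}, the trace norm of this difference is $o(r^{-\gamma})$. So \eqref{trace} yields
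$$
\int\frac{a\,d\mu(a)}{a-\eta}=\int\frac{a\,d\mu_0(a)}{a-\eta},\qquad\Im\eta<0 .
$$
Dividing by $\eta$ and integrating from infinity, we get $\int\ln(1-a/\eta)\,d\mu=\int\ln(1-a/\eta)\,d\mu_0$.

Take imaginary parts, and let $\eta$ tend to a point $x>0$ that is not an atom of $\mu$. The right-hand side tends to $0$, because $\mu_0$ is carried by $(-\infty,0)$. On the left, the limit of the integrand is nonpositive, and it is negative for $\Im a>0$. Hence $\mu$ is carried by $\R$, and Stieltjes inversion gives $\mu=\mu_0$.
\end{proof}

\section{A potential without accumulation of resonances}

\begin{thm}\label{thEx} {\bf Absence of accumulation.}
Let $q=0$. There is a continuous, real, axisymmetric potential $V\not\equiv0$, with compact support in $x_3$ and Gaussian decay in $\xp$, such that $p_0wp_0$ is positive and injective on $\cP$, while $H$ has no resonances in a punctured neighborhood of $k=0$.
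\end{thm}

\begin{proof}
We construct a small $V$ for which $T=0$. By scaling we may assume $2b=1$. Write $x=x_3$ and $s=b|\xp|^2/2$. The potential will be supported in the slab $|x|\le1$.

\emph{Step 1: the equations.} In $L^2$ of the slab, consider the bounded self-adjoint operator $\cR=\sum_jp_j\otimes\varrho_j$. Here $\varrho_j$ has the kernel $\varrho_j(x-x')$, where
$$
\varrho_0(x)=-\frac{|x|}2,\qquad \varrho_j(x)=\frac{e^{-\sqrt j|x|}}{2\sqrt j}=\int_0^\infty e^{-jt}h_t(x)\,dt\quad(j\ge1),
$$
and $h_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$. Then $G_0=J+U\cR U$. If $\|V\|_\infty\|\cR\|<1$, this operator is invertible, and Proposition \ref{propT}(i) gives
\begin{equation}\label{born}
2\langle T\phi,\phi\rangle=\langle V(I+\cR V)^{-1}\phi,\phi\rangle=\sum_{l\ge0}(-1)^l\langle (V\cR)^lV\phi,\phi\rangle .
\end{equation}
On the right, $\phi\in\cP$ is regarded as a function on the slab. If $V$ is axisymmetric, then $T$ is diagonal in the orthonormal basis $\phi_n=c_n(x_1+ix_2)^ne^{-s/2}$, $n\in\N$. So we must solve the equations $\langle T\phi_n,\phi_n\rangle=0$ for all $n$ simultaneously.

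\emph{Step 2: a transform.} To a function $\phi_nu(s,x)$ we associate
$$
\Psi(\beta,x)=e^{(n+1)\beta}\int_0^\infty u(s,x)\,e^{-e^\beta s}\,\frac{s^n}{n!}\,ds,\qquad\beta\ge0 .
$$
Thus $u=1$ gives $\Psi=1$, and $\langle\phi_nu,\phi_n\rangle=\int_{-1}^1\Psi(0,x)\,dx$.

The function $\phi_nL_j^{(n)}(s)$, where $L_j^{(n)}$ is the Laguerre polynomial, lies in the range of $p_j$. Moreover $\sum_jy^jL_j^{(n)}(s)=(1-y)^{-n-1}e^{-sy/(1-y)}$. So $\Psi$ is a power series in $y=1-e^{-\beta}$, and $p_j$ selects the term in $y^j$. Hence $\cR$ becomes the operator
\begin{align*}
(\mathbf R\Psi)(\beta,x)={}&-\frac12\int_{-1}^1|x-x'|\,\Psi(0,x')\,dx'\\
&+\int_0^\infty\!\!\int_{-1}^1h_t(x-x')\big(\Psi(\beta_t,x')-\Psi(0,x')\big)\,dx'\,dt,
\end{align*}
where $1-e^{-\beta_t}=e^{-t}(1-e^{-\beta})$. This operator does not depend on $n$.

Multiplication by $e^{-\lambda s}$ sends $\Psi(\beta)$ to $e^{-(n+1)\alpha}\Psi(\beta+\alpha)$, where $\lambda=e^\beta(e^\alpha-1)$. We therefore look for $V$ in the form
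$$
V=\int_1^\infty\kappa(\alpha,x)\,e^{-(e^\alpha-1)s}\,d\alpha .
$$
Multiplication by $V$ then becomes
$$
(\mathbf V_n\Psi)(\beta,x)=\int_0^\infty\kappa_\beta(\alpha,x)\,e^{-(n+1)\alpha}\,\Psi(\beta+\alpha,x)\,d\alpha .
$$
Here $\kappa_\beta\,d\alpha$ is the image of the measure $\kappa\,d\alpha$ under the map that multiplies $e^\alpha-1$ by $e^{-\beta}$. In particular, $\kappa_\beta=\kappa$ when $\beta=0$.

\emph{Step 3: removing the dependence on $n$.} Let $\tau_h$ denote translation by $h$ to the right. Let $\mathfrak K$ be the Banach space of real $f\in L^1(\R)$ that vanish on $(-\infty,1)$ and have finite norm
$$
\|f\|_{\mathfrak K}=\|f\|_{L^1}+\sup_{h>0}h^{-1}\|\tau_hf-f\|_{L^1}.
$$
The supremum is the total variation of $f$. We take $x\mapsto\kappa(\cdot,x)$ continuous with values in $\mathfrak K$, and put $\|\kappa\|=\sup_x\|\kappa(\cdot,x)\|_{\mathfrak K}$. Then $V$ is continuous and $|V|\le\|\kappa\|e^{-s}$.

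Let $\mathfrak B$ be the Banach space of continuous maps $\Psi:[0,\infty)\times[-1,1]\to L^1(0,\infty)$ that are bounded and uniformly Lipschitz in $\beta$. Its norm is the sum of the supremum and the Lipschitz constant. We need four estimates.

(a) The map $\boldsymbol\kappa:(\beta,x)\mapsto\kappa_\beta(\cdot,x)$ lies in $\mathfrak B$, with norm $\cO(\|\kappa\|)$. Indeed, in the variable $\ln(e^\alpha-1)$, the measure $\kappa_\beta\,d\alpha$ is the translate of $\kappa\,d\alpha$ by $-\beta$. In that variable, $\kappa\,d\alpha$ has density $(1-e^{-\alpha})\kappa$, whose total variation is at most $\|\kappa\|$.

(b) The formula for $\mathbf R$ defines a bounded operator on $\mathfrak B$. Indeed, $0\le\partial_\beta\beta_t\le e^{-t}$ and $0\le\beta_t\le-\ln(1-e^{-t})$. So $\Psi(\beta_t,x)-\Psi(0,x)$ has norm $\cO(e^{-t})\|\Psi\|$ in $\mathfrak B$, while $\int h_t=1$.

(c) By (a), the operator
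$$
(\mathbf V\Psi)(\beta,x)=\int_0^\infty\kappa_\beta(\alpha,x)\,\tau_\alpha\Psi(\beta+\alpha,x)\,d\alpha
$$
is bounded on $\mathfrak B$, with norm $\cO(\|\kappa\|)$.

(d) The function $f=(\mathbf V\Psi)(0,x)$ lies in $\mathfrak K$, with norm $\cO(\|\kappa\|\|\Psi\|)$. Indeed, it vanishes on $(-\infty,1)$. Omitting $x$, and extending $\Psi$ by $\Psi(0)$ to negative arguments, we have
$$
\tau_hf-f=\int_0^\infty\tau_\alpha\big(\kappa(\alpha-h)\Psi(\alpha-h)-\kappa(\alpha)\Psi(\alpha)\big)\,d\alpha .
$$
The $L^1$ norm of this expression is at most $h\|\kappa\|\|\Psi\|$.

By (a)--(d), the $l$th term of the series
$$
Q(\kappa)=\sum_{l\ge1}(-1)^l\int_{-1}^1\big((\mathbf V\mathbf R)^l\boldsymbol\kappa\big)(0,x)\,dx
$$
comes from an $(l+1)$-linear map of $\kappa$ into $\mathfrak K$ whose norm is at most $c^{l+1}$, for some constant $c$. Hence, on the set $\|\kappa\|=\cO(\eps)$ with $\eps$ small, $Q$ is $\cO(\eps^2)$ and has Lipschitz constant $\cO(\eps)$.

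Put $\ell_nf=\int_0^\infty e^{-(n+1)\alpha}f(\alpha)\,d\alpha$. Then $\ell_n\mathbf V=\mathbf V_n\ell_n$, $\ell_n\mathbf R=\mathbf R\ell_n$ and $\ell_n\boldsymbol\kappa=\mathbf V_n1$. So \eqref{born} reads
$$
2\langle T\phi_n,\phi_n\rangle=\ell_n\Big(\int_{-1}^1\kappa(\cdot,x)\,dx+Q(\kappa)\Big),\qquad n\in\N .
$$

\emph{Step 4: the fixed point.} Choose real $\chi_1,\chi_2\in C_0^\infty(-1,1)$ with $\chi_1\not\equiv0$, $\int\chi_1=0$ and $\int\chi_2=1$. Choose a nonzero $f_1\in\mathfrak K$ with $f_1\ge0$, and put
$$
\kappa(\alpha,x)=\eps f_1(\alpha)\chi_1(x)+f(\alpha)\chi_2(x).
$$
For small $\eps$, the map $f\mapsto-Q(\kappa)$ is a contraction of the ball $\|f\|_{\mathfrak K}\le\eps$. At its fixed point we have $T=0$. By Proposition \ref{propT}, there are then no resonances near $k=0$. Since $\chi_1$ and $\chi_2$ are linearly independent, $V\not\equiv0$.

\emph{Step 5: positivity.} Let $0\ne\phi\in\cP$. Put $\psi=V(I+\cR V)^{-1}\phi$ and $v=\cR\psi$, so that $V\phi=\psi+Vv$. We have $\psi\ne0$, because $V\phi\ne0$.

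The equation $T\phi=0$ means that $p_0\int\psi\,dx=0$. So $\langle\psi,\phi\rangle=0$ and $v=\cR_+\psi$, where $\cR_+$ is obtained from $\cR$ by replacing $\varrho_0(x)$ with $(1-|x|/2)_+$. The operator $\cR_+$ is positive and injective, since all its longitudinal kernels have almost everywhere positive Fourier transforms. Therefore, for small $\eps$,
$$
\langle w\phi,\phi\rangle=\langle v,V\phi\rangle=\langle v,\psi\rangle+\langle v,Vv\rangle\ge\big(1-\|V\|_\infty\|\cR_+\|\big)\langle\cR_+\psi,\psi\rangle>0 . \qedhere
$$
\end{proof}

\begin{rem}
For this potential $n_+(s;p_0wp_0)\to\infty$ as $s\searrow0$, while $\cN$ is bounded. So in Theorem \ref{thDef} condition \eqref{def} cannot be weakened to the positivity of $\sigma p_qwp_q$. Likewise, the term $\eps W$ cannot be dropped from the lower bound in Theorem \ref{thZero}.
\end{rem}

\end{document}
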